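\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The reducts of a superposition with a random structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a homogeneous structure with strong amalgamation in a finite language of arity at most $k$. We describe all reducts of the free superposition of $\Gamma$ with a random structure of arity $k$, such as the random graph or the random tournament for $k=2$: each of them comes from a reduct of a finite cover of $\Gamma$ of bounded degree. Under natural finiteness assumptions on $\Gamma$, it follows that permutation modules with infinitely many submodules are the only obstruction to Thomas' conjecture for these superpositions. For the random graph and any finitely homogeneous NIP structure with strong amalgamation, all reducts are given by affine equations over $\F_2$.
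\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Thomas~\cite{T91} states that only five closed permutation groups contain the automorphism group of the random graph. In the language of model theory it is a statement about \emph{reducts}, that is, about structures on the same domain whose relations are first-order definable without parameters. We identify two reducts when each is a reduct of the other. The reducts of a countable $\omega$-categorical structure then correspond to the closed groups that contain its automorphism group (see~\cite{Hodges}). Thomas conjectured that a countable structure which is homogeneous in a finite relational language always has finitely many reducts. This holds for $(\Q;<)$~\cite{Cam}, for the random hypergraphs~\cite{T96}, and for several classes of structures with few orbits~\cite{Simon,Bodor}.

The conjecture has just been refuted by Carnevale, Feller, Karl, and Pinsker~\cite{CFKP}, who build on an example of Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y~\cite{BHK}. The source of their reducts is linear. They construct a structure whose permutation module over $\F_2$ has infinitely many submodules, and turn submodules into reducts by a method of Bodor, Cameron, and Szab\'o~\cite{BCS}. It is now natural to ask which constructions preserve the finiteness of the number of reducts, and whether anything other than linear algebra can destroy it.

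A basic construction is the \emph{free superposition} $\Gamma_1*\Gamma_2$ of two homogeneous structures with strong amalgamation. It is the Fra\"{\i}ss\'e limit of the class of finite sets that carry, independently, a structure from the age of $\Gamma_1$ and one from the age of $\Gamma_2$. Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP} raised the problem of computing the reducts of a superposition from its factors. They treated the superposition of $(\Q;<)$ with the random graph, met reducts which come from neither factor, and took this as evidence that no general classification exists. Linman and Pinsker~\cite{LP} treated $(\Q;<)*(\Q;<)$. Both proofs are case analyses of canonical functions~\cite{BP}, made for the structure at hand and based on its Ramsey property.

In this article we solve the problem when one factor is a random structure $R$ of arity $k$. The other factor $\Gamma$ may be any $\omega$-categorical structure without algebraicity that has $2^{O(n^k)}$ orbits of $n$-tuples. When $R$ is the random graph, this includes all finitely homogeneous structures with strong amalgamation that are binary or NIP. We prove three things.
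\begin{itemize}
\item Every reduct of $\Gamma*R$ is obtained by fixing a section in a reduct of a finite cover of $\Gamma$, and the degree of the cover is bounded (Theorem~\ref{thm:cover}).
\item If $\Gamma$ has $2^{o(n^k)}$ orbits and $R$ is the random $k$-hypergraph, then every reduct is given by a reduct of $\Gamma$, a submodule, a cocycle, and an invariant set (Theorem~\ref{thm:affine}).
\item Under two finiteness assumptions on $\Gamma$, all its superpositions with random structures of large enough arity have finitely many reducts if and only if its permutation modules have finitely many submodules (Theorem~\ref{thm:transfer}).
\end{itemize}
The second result explains the reducts that are called coupled and sporadic in~\cite{BPP}: they are cocycles and submodules, respectively. It also reduces the classification for the random ordered graph to a short computation. This computation shows that two of the $44$ groups listed in~\cite{BPP} coincide with others in that list, so that the random ordered graph has $42$ reducts \emph{including} the two obvious ones.

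The general proofs use no Ramsey theory, and apply for instance to the structure of~\cite{BHK}, which has no precompact Ramsey expansion. They rest on counting. In $\Gamma*R$ one can change the random relation on a single $k$-set and leave everything else as it is. Every reduct inherits such local changes, and it has too few orbits for them to interact. The count itself is of the kind by which the independence property is shown to force fast growth~\cite{Mac}. The description of finite covers by kernels and cocycles goes back to Ahlbrandt and Ziegler~\cite{AZ}; see also~\cite{EMI}. For submodules of permutation modules see~\cite{CE,Evans,YBK}.

Our method needs a random factor whose arity is at least the growth exponent of the other factor. It does not cover arbitrary superpositions, and it does not decide Thomas' conjecture for binary structures or for Ramsey structures.

\vspace{.4cm}
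\noindent{\bf Outline of the article.}
Section~\ref{sect:catalog} constructs the reducts and states the results. Section~\ref{sect:flips} introduces the local changes and contains the counting argument. Section~\ref{sect:germs} builds the cover of a reduct. Section~\ref{sect:affine} treats hypergraphs, and Section~\ref{sect:finite} the number of reducts. In Section~\ref{sect:42} we return to the random ordered graph.

\section{The Catalog of Reducts}\label{sect:catalog}

Throughout, $\Gamma$ is an $\omega$-categorical structure with countably infinite domain $D$, and $A:=\Aut(\Gamma)$. We write $A_{(F)}$ for the pointwise stabilizer of $F$. We assume that $\Gamma$ has \emph{no algebraicity}: for finite $F$, all orbits of $A_{(F)}$ outside $F$ are infinite. For a homogeneous relational structure this is equivalent to strong amalgamation. For a set $X$ of permutations, $\cl X$ is the smallest closed group containing $X$.

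Let $f(n)$ be the number of orbits of $A$ on injective $n$-tuples. If $\Gamma$ is homogeneous in a finite language of arity at most $k$, then $\log f(n)=O(n^k)$. If $\Gamma$ is homogeneous in a finite language and NIP, then the number of $1$-types over $n$ points is polynomial in $n$ by the Sauer--Shelah lemma, so that $\log f(n)=O(n\log n)$.

\subsection{Random structures}
Fix $k\geq 2$. We write $[I]^k$ for the set of $k$-element subsets of $I$, and put $W:=[D]^k$. Take a finite signature of $k$-ary relations, which may hold only on tuples of distinct elements, and a non-empty isomorphism-closed class of $k$-element structures in this signature. For a $k$-set $w$, let $\Omega_w$ be the set of members of the class with domain $w$, and let $q:=|\Omega_w|$. A \emph{coloring} of a set $I$ chooses an element of $\Omega_w$ for every $w\in[I]^k$. The Fra\"{\i}ss\'e limit $R$ of the class of finite colored sets is called a \emph{random structure of arity $k$}. Examples are the random graph, the random tournament, and the random $k$-hypergraph $R_k$.

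The superposition $\Gamma*R$ is the expansion of $\Gamma$ by a coloring $e$ of $D$ with the following property.
\begin{itemize}
\item[(E)] If $F\subseteq F'\subseteq D$ are finite and $\eps$ is a coloring of $F'$ which agrees with $e$ on $F$, then some $\alpha\in A_{(F)}$ carries $\eps$ to the restriction of $e$ to $\alpha F'$.
\end{itemize}
By back-and-forth, if $e$ and $e'$ both satisfy (E), and $\alpha\in A$ carries $e$ to $e'$ on a finite set $F$, then $\alpha|_F$ extends to an element of $A$ which carries $e$ to $e'$ everywhere. We put $G:=\Aut(\Gamma*R)$. Thus the $G$-orbit of an injective tuple is given by a pair $(\gamma,\eps)$ of an $A$-orbit and a coloring, all such pairs occur, and $\Gamma*R$ has no algebraicity.

\subsection{Reducts from covers}
\begin{defn}
A \emph{cover} is a disjoint union $\Sigma=\bigsqcup_{w\in W}\Sigma_w$ of non-empty finite sets, together with an action of $A$ that has open stabilizers and satisfies $\alpha\Sigma_w=\Sigma_{\alpha w}$. Its \emph{degree} is the largest size of a fiber $\Sigma_w$. Let $\Wr(\Sigma)$ be the group of all permutations $g$ of $D\sqcup\Sigma$ with $gD=D$ and $g\Sigma_w=\Sigma_{gw}$ for all $w$. A \emph{cover group} is a closed subgroup of $\Wr(\Sigma)$ that contains $A$.
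\end{defn}

So cover groups are the reducts of a finite cover of $\Gamma$ which retain the covering map. They do not involve $R$. Since the fibers are finite, a sequence in $\Wr(\Sigma)$ whose restrictions to $D$ converge in $\Sym(D)$ has a convergent subsequence. Hence a closed subgroup of $\Wr(\Sigma)$ induces a closed group on $D$.

The set $\Omega:=\bigsqcup_{w\in W}\Omega_w$ is a cover, and $e$ is one of its sections. A \emph{map of covers} $\varphi\colon\Omega\to\Sigma$ is an $A$-equivariant map that sends each $\Omega_w$ into $\Sigma_w$.

\begin{defn}
For a map of covers $\varphi\colon\Omega\to\Sigma$ and a cover group $L\leq\Wr(\Sigma)$, let $H(L,\varphi)$ be the group induced on $D$ by the stabilizer in $L$ of the section $\varphi\circ e$.
\end{defn}

This is a closed group containing $G$, and so a reduct of $\Gamma*R$.

\subsection{Affine reducts}\label{sect:triples}
Let $R=R_k$. Then $\Omega=W\times\F_2$, and $\Wr(\Omega)=\F_2^W\rtimes\Sym(D)$ acts on colorings by $(\kappa,g)\eps=\kappa+g\eps$. Write $\F_2[W]$ for the vector space with basis $W$, whose dual is $\F_2^W$. For a closed group $B\supseteq A$ and a $B$-submodule $V$ of $\F_2[W]$, let $Z(B,V)$ be the space of all continuous maps $c\colon B\to V^*$ such that
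\[
c(gh)=c(g)+g\,c(h)\quad\text{for all }g,h\in B,\qquad c(\alpha)=0\quad\text{for all }\alpha\in A.
\]
A cover group $L\leq\Wr(\Omega)$ induces a closed group $B$ on $D$. Its kernel is a closed $B$-submodule of $\F_2^W$, and hence the annihilator of a $B$-submodule $V$. Therefore $L=\{(\kappa,g):g\in B,\ \kappa|_V=c(g)\}$ for a map $c$ satisfying the two identities, and $c$ is continuous because it has a closed graph and $V^*$ is compact. In this way the cover groups correspond bijectively to the triples $(B,V,c)$ with $c\in Z(B,V)$.

For an $A$-invariant set $M\subseteq W$, let $e_M$ be the coloring that equals $e$ on $M$ and $0$ elsewhere. It is the image of $e$ under a map of covers $\Omega\to\Omega$, and the resulting reduct is
\[
H(B,V,c,M):=\{g\in B:\ (ge_M+e_M)|_V=c(g)\}.
\]
For instance, if $\Gamma=(\Q;<)*(\Q;<)$ and $M$ consists of the pairs on which the two orders disagree, then $e_M$ is again a copy of the random graph, and its automorphism group is $H(\Sym(D),\F_2[W],0,M)$.

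\subsection{The main results}
The first theorem says that the catalog is complete.

\begin{thm}\label{thm:cover}
Let $R$ be a random structure of arity $k$, and suppose that $\log f(n)=O(n^k)$. Then there is a number $m$ such that every closed group containing $\Aut(\Gamma*R)$ equals $H(L,\varphi)$ for some cover $\Sigma$ of degree at most $m$, some cover group $L\leq\Wr(\Sigma)$, and some map of covers $\varphi\colon\Omega\to\Sigma$. If $\log f(n)=o(n^k)$, one can take $m=q$.
\end{thm}

\begin{thm}\label{thm:affine}
Suppose that $\log f(n)=o(n^k)$. Then the closed groups containing $\Aut(\Gamma*R_k)$ are exactly the groups $H(B,V,c,M)$. If $A$ is transitive on $W$, then each of them equals $H(B,V,c,W)$ for a unique triple, and
\[
H(B,V,c,W)\subseteq H(B',V',c',W)\iff B\subseteq B',\ V'\subseteq V,\text{ and }c'(g)=c(g)|_{V'}\text{ for all }g\in B.
\]
In that case the number of reducts of $\Gamma*R_k$ is $\sum_{B,V}|Z(B,V)|$.
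\end{thm}

For the number of reducts in general we use two conditions on $\Gamma$.
\begin{itemize}
\item[(C1)] Every expansion of $\Gamma$ by finitely many constants has finitely many reducts.
\item[(C2)] For finite $F$, the group $A_{(F)}$ has finitely many open subgroups of each finite index.
\end{itemize}
Condition (C2) holds if $\Gamma$ has weak elimination of imaginaries. It also holds if $A$ is extremely amenable, since then so is $A_{(F)}$~\cite{BPT}. In both cases $A_{(F)}$ has no proper open subgroup of finite index.

\begin{thm}\label{thm:transfer}
Let $\Gamma$ be homogeneous with strong amalgamation in a finite relational language of arity at most $k_0$, where $k_0\geq 2$, and assume {\rm(C1)} and {\rm(C2)}. The following are equivalent.
\begin{enumerate}
\item $\Gamma*R$ has finitely many reducts for every random structure $R$ of arity at least $k_0$.
\item For every prime $p$ and every $n$, the $A$-module $\F_p[D^n]$ has finitely many submodules.
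\end{enumerate}
\end{thm}

\begin{cor}\label{cor:hyper}
Assume {\rm(C1)} and $\log f(n)=o(n^k)$. Then $\Gamma*R_k$ has finitely many reducts if and only if the $A$-module $\F_2[W]$ has finitely many submodules.
\end{cor}

\section{Flips and Counting}\label{sect:flips}

In this section and the next we prove Theorem~\ref{thm:cover}. Fix a closed group $H\supseteq G$, and put
\[
m:=\lfloor q\cdot 2^{\lambda k^k}\rfloor,\qquad\text{where }\lambda:=\limsup_{n\to\infty}\frac{\log_2 f(n)}{n^k}.
\]
The plan is as follows. Changing the color of a $k$-set $w$ moves a tuple from one orbit of $H$ to another. Here we show that at most $m$ orbits can be reached by repeating such changes at $w$. In Section~\ref{sect:germs} these possibilities become the fiber $\Sigma_w$, and a second use of the same count shows that changes at different sets do not interact.

For a finite set $I$, a \emph{type on $I$} is an orbit of $H$ on the injections $I\to D$. Types can be restricted to subsets and transported along bijections. If $p$ is a type on $J\supseteq I$, then every injection in $p|_I$ extends to one in $p$. Since $H$ has no algebraicity, the new values can be chosen outside any given finite set. In particular, types on $J$ and $J'$ that agree on $J\cap J'$ have a common extension to $J\cup J'$.

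\begin{defn}
Let $w\in[I]^k$. Two types on $I$ \emph{differ by a flip at $w$} if they contain $G$-orbits $(\gamma,\eps)$ and $(\gamma,\eps')$, respectively, where $\eps$ and $\eps'$ agree on all $k$-sets other than $w$. Let $\approx_w$ be the equivalence relation generated by the flips at $w$, and let $[p]_w$ be the class of $p$.
\end{defn}

\begin{lem}\label{lem:flip}
Let $p$ be a type on $J$, let $w\in[J]^k$, and let $I\subseteq J$. If $w\not\subseteq I$, then all types in $[p]_w$ agree on $I$. If $w\subseteq I$, then restriction maps $[p]_w$ onto $[p|_I]_w$.
\end{lem}
\begin{proof}
Only surjectivity needs an argument, and it suffices to lift one flip. Suppose that $p|_I$ contains $(\gamma,\eps)$. An injection in this $G$-orbit extends to an injection in $p$. So $p$ contains a $G$-orbit that extends $(\gamma,\eps)$, and in this orbit we may give $w$ any other color.
\end{proof}

\begin{lem}\label{lem:count}
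Let $X\subseteq I$, let $T$ be a set of types on $I$, and let $p_0\in T$. Suppose that for every $t\in T$ and every type $p$ on a set $J\supseteq I$ which extends $p_0$, there is a type on $J$ which extends $t$ and agrees with $p$ on all subsets that do not contain $X$. Then $|T|\leq m$ if $|X|=k$, and $|T|=1$ if $|X|>k$.
\end{lem}
\begin{proof}
For $N\geq1$ let $J:=(I\setminus X)\sqcup(X\times\{1,\dots,N\})$. For each function $\xi\colon X\to\{1,\dots,N\}$, let $I_\xi$ be the union of $I\setminus X$ and the graph of $\xi$; we identify $I_\xi$ with $I$. Take an injection in $p_0$, and replace the images of the points of $X$, one after the other, by $N$ points of their orbit under the stabilizer of all other points present at that moment. This gives a type on $J$ whose restriction to every $I_\xi$ is $p_0$.

The graph of $\xi$ is contained in no $I_{\xi'}$ with $\xi'\neq\xi$. So the hypothesis lets us change the restriction to $I_\xi$ from $p_0$ to any member of $T$ without affecting the other $I_{\xi'}$. Doing this for each $\xi$ in turn, we see that all $|T|^{N^{|X|}}$ families of members of $T$ occur as the restrictions of a type on $J$ to the sets $I_\xi$.

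Such a family is determined by an $A$-orbit of injections $J\to D$ and the colors of those $k$-sets that lie in some $I_\xi$. If $u$ is the number of these sets, we get
\[
|T|^{N^{|X|}}\leq f(|J|)\,q^u .
\]
The right side is $2^{O(N^k)}$, which settles the case $|X|>k$. If $|X|=k$, then $|J|=kN+O(1)$ and $u=N^k+O(N^{k-1})$. Taking $N^k$-th roots and letting $N$ grow yields $|T|\leq m$.
\end{proof}

By the two lemmas, every class $[p]_w$ has at most $m$ elements.

\section{The Cover of a Reduct}\label{sect:germs}

\subsection{States}
A \emph{state} is a family $y=(y_F)$, where $F$ ranges over the finite subsets of $D$, such that $y_F$ is a type on $F$ and the $y_F$ are compatible with restriction. The group $\Sym(D)$ acts on states by transport. Let $y^*$ be the state in which $y^*_F$ is the type of the inclusion $F\to D$. Since $H$ is closed, the stabilizer of $y^*$ is $H$.

A state $y$ is \emph{generic} if for every finite $F$, every type on a superset of $F$ that extends $y_F$ can be transported to some $y_{F'}$ by a bijection which fixes $F$ pointwise. We then say that the type is \emph{realized} in $y$. By back-and-forth, the generic states form the orbit of $y^*$ under $\Sym(D)$. In particular, $F'\setminus F$ can always be chosen disjoint from a given finite set.

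For states we write $y\approx_w z$ if $y_F\approx_w z_F$ for all $F\supseteq w$. In that case $y_F=z_F$ whenever $w\not\subseteq F$. By Lemma~\ref{lem:flip}, the class $[y]_w$ is the inverse limit of the classes $[y_F]_w$ along surjections. Hence it has at most $m$ elements, and there is a finite $F\supseteq w$ such that restriction $[y]_w\to[y_F]_w$ is bijective. We call such a set $F$ \emph{decisive} for $(y,w)$. If $F$ is decisive and $F'\supseteq F$, then $F'$ is decisive, and restriction $[y_{F'}]_w\to[y_F]_w$ is bijective.

\begin{lem}\label{lem:generic}
Let $y$ be generic and $w\in W$.
\begin{enumerate}
\item For every finite $E\subseteq D$ there is a decisive set $F$ for $(y,w)$ with $F\cap E\subseteq w$.
\item Every $z\in[y]_w$ is generic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F_0$ be decisive. Realize $y_{F_0}$, as an extension of $y_w$, on a set $F$ with $F\cap E\subseteq w$. Then $|[y_F]_w|=|[y_{F_0}]_w|=|[y]_w|$, so $F$ is decisive.

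(2) Since types amalgamate, it suffices to realize a type $p$ that extends $z_F$, where $F$ is decisive for $(y,w)$. By Lemma~\ref{lem:flip} there is $p'\approx_w p$ which extends $y_F$. As $y$ is generic, we may assume that $p'=y_{F'}$ for some $F'\supseteq F$. Now $p$ and $z_{F'}$ lie in $[y_{F'}]_w$ and agree on $F$. Hence they are equal.
\end{proof}

\subsection{Germs}
Let $Y$ be the set of states that can be reached from $y^*$ in finitely many steps, each of which replaces a state by a $\approx_w$-equivalent one for some $w\in W$. By Lemma~\ref{lem:generic}, all states in $Y$ are generic.

\begin{defn}
Two states $y,z\in Y$ have the same \emph{germ at $w$} if there is a finite $E\subseteq D$ such that $y_F=z_F$ for all $F$ with $F\cap E\subseteq w$. We write $\hat y(w)$ for the germ of $y$ at $w$, and $\Sigma_w$ for the set of all germs at $w$. Thus $\hat y$ is a section of $\Sigma:=\bigsqcup_w\Sigma_w$.
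\end{defn}

\begin{lem}\label{lem:germs}
Let $y\in Y$ and $w\in W$.
\begin{enumerate}
\item If $z\approx_{w'}y$ and $w'\neq w$, then $\hat z(w)=\hat y(w)$.
\item The map $z\mapsto\hat z(w)$ is a bijection from $[y]_w$ onto $\Sigma_w$. In particular, $|\Sigma_w|\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $F\cap w'\subseteq w$ implies $w'\not\subseteq F$.

The map in (2) is injective by Lemma~\ref{lem:generic}(1). Its image contains $\hat y(w)$, so for surjectivity it is enough to show that the image does not depend on $y\in Y$. A step at $w$ does not change $[y]_w$. Let $z\approx_{w'}y$ with $w'\neq w$, and let $y'\in[y]_w$. Choose $F_0$ decisive for $(z,w)$ with $F_0\cap w'\subseteq w$. For all $F\supseteq F_0$ with $F\cap w'\subseteq w$ we have $y_F=z_F$, and therefore $y'_F\in[z_F]_w$. Take $z'\in[z]_w$ with $z'_{F_0}=y'_{F_0}$. Since $F_0$ is decisive, $z'_F=y'_F$ for all these $F$. So $y'$ and $z'$ have the same germ at $w$. By symmetry, the two images coincide.
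\end{proof}

The next statement is the core of the proof.

\begin{prop}\label{prop:local}
Let $y,z\in Y$ and let $F\subseteq D$ be finite. If $\hat y$ and $\hat z$ agree on $[F]^k$, then $y_F=z_F$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:germs}, the sections $\hat y$ and $\hat z$ differ at finitely many sets, and we can remove these differences one at a time by steps applied to $z$. None of these sets lies in $F$, so $z_F$ does not change. We may thus assume that $\hat y=\hat z$, and we prove that $y=z$.

Fix a sequence of steps from $y$ to $z$, and let $E$ be the union of the $k$-sets at which they take place. Suppose that $y\neq z$. Choose $I$ with $y_I\neq z_I$ such that $X:=I\cap E$ is minimal under inclusion. Some step takes place inside $I$, so $|X|\geq k$.

Assume that $|X|=k$, and write $w:=X$. For every $I'$ with $I'\cap E=w$, only the steps at $w$ affect the type on $I'$, so $y_{I'}\approx_w z_{I'}$. Since $\hat y(w)=\hat z(w)$, Lemma~\ref{lem:generic}(1) gives a decisive set $F_0$ for $(y,w)$ with $F_0\cap E=w$ and $y_{F_0}=z_{F_0}$. Taking $I'=F_0\cup I$, we obtain $y_{I'}=z_{I'}$, a contradiction.

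Hence $|X|>k$. Let $p$ be any type that extends $y_I$. As $y$ is generic, we may assume that $p=y_J$ with $J\cap E=X$. Then $z_J$ extends $z_I$, and by the minimality of $X$ it agrees with $p$ on every subset of $J$ that does not contain $X$. So Lemma~\ref{lem:count} applies to $T=\{y_I,z_I\}$ and gives $y_I=z_I$, which is again a contradiction.
\end{proof}

\subsection{The cover group}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A permutation $g$ of $D$ carries $\approx_w$ to $\approx_{gw}$. Hence $L_0:=\{g\in\Sym(D):gy^*\in Y\}$ is the setwise stabilizer of $Y$. This group contains $H$, and it acts on $\Sigma$ by sending the germ of $y$ at $w$ to the germ of $gy$ at $gw$. Let $L$ be the closure of $L_0$ in $\Sym(D\sqcup\Sigma)$.

Every coloring $\eps$ of $D$ defines a state $y^\eps$: the type $y^\eps_F$ is the one that contains the $G$-orbit $(\gamma_F,\eps|_F)$, where $\gamma_F$ is the $A$-orbit of the inclusion. We have $y^e=y^*$, and $\alpha y^\eps=y^{\alpha\eps}$ for $\alpha\in A$. Call $\eps$ a \emph{variant} of $e$ if the two differ on finitely many $k$-sets; then $y^\eps\in Y$. For $\omega\in\Omega_w$, let $\varphi(\omega)$ be the germ at $w$ of $y^\eps$, where $\eps$ is a variant with $\eps(w)=\omega$. By Lemma~\ref{lem:germs}(1) this does not depend on the variant. The section of germs of $y^*$ is then $s:=\varphi\circ e$.

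We next let $A$ act on $\Sigma$. The group $A_0$ of those $\alpha\in A$ for which $\alpha e$ is a variant of $e$ lies in $L_0$, and $\varphi$ is $A_0$-equivariant. Moreover, $A_0$ is dense in $A$. To see this, note first that variants satisfy (E): one moves $F'\setminus F$ away from the finitely many modified sets, and then adds these sets to $F$. Given $\alpha\in A$ and a finite $F$, let $\eps$ equal $\alpha e$ on $[\alpha F]^k$ and $e$ elsewhere. Then $\alpha|_F$ extends to an element of $A$ that carries $e$ to $\eps$, and this element lies in $A_0$.

The action of $A_0$ on $\Sigma$ is continuous. Indeed, let $F$ be decisive for $(y^*,w)$, and let $\alpha\in A_0$ fix $F$ pointwise. Take $z\in[y^*]_w$, and let $z'\in[y^*]_w$ have the same germ at $w$ as $\alpha z$. At every other $w'\in[F]^k$, both $z'$ and $\alpha z$ have the germ $s(w')$, because $\alpha z\approx_w y^{\alpha e}$ and $\alpha e$ agrees with $e$ on $F$. By Proposition~\ref{prop:local}, $z'_F=(\alpha z)_F=z_F$, and so $z'=z$. Thus $\alpha$ fixes $\Sigma_w$ pointwise.

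A continuous homomorphism from a dense subgroup of a Polish group to a Polish group extends to the whole group. So the action extends to $A$. With this action $\Sigma$ is a cover of degree at most $m$, the map $\varphi$ is a map of covers, and $L$ is a cover group.

Finally, $H$ fixes $y^*$ and hence $s$, so $H\subseteq H(L,\varphi)$. Conversely, let $g\in L$ fix $s$, and let $F$ be finite. Choose $g_0\in L_0$ which agrees with $g$ on $F$ and on the fibers over $[F]^k$. Then $g_0y^*$ and $y^*$ have the same germs on $[gF]^k$, so they agree on $gF$ by Proposition~\ref{prop:local}. This says that $g|_F$ extends to an element of $H$. Since $H$ is closed, $g|_D\in H$.
\end{proof}

\section{The Affine Case}\label{sect:affine}

We first show how to recover a cover group of $\Omega$ from the reduct it defines. This needs no assumption on $f$.

\begin{lem}\label{lem:recover}
Let $L\leq\Wr(\Omega)$ be a cover group, and let $L_e$ be the stabilizer of $e$ in $L$. Then $L=\cl{A\cup L_e}$. Consequently, if two cover groups $L,L'$ lie in a subgroup of $\Wr(\Omega)$ in which each permutation of $D$ has at most one lift that fixes $e$, then $H(L,\id)\subseteq H(L',\id)$ if and only if $L\subseteq L'$.
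\end{lem}
\begin{proof}
Call $g\in L$ \emph{good} on a finite set $F$ if $g(e(w))=e(gw)$ for all $w\in[F]^k$. Then $g^{-1}$ is good on $gF$. If $g$ is good on $F$ and $F'\supseteq F$ is finite, then (E), applied to the coloring $ge$ of $gF'$, gives $\alpha\in A_{(gF)}$ such that $\alpha g$ is good on $F'$. The elements $g$ and $\alpha g$ agree on $F$ and on the fibers over $[F]^k$. Applying this step alternately to $g$ and to its inverse, we obtain in the limit an element of $L_e$ that agrees with $g$ on $F$ and on these fibers.

Every $g\in L$ is good on $\emptyset$. So for every finite $F$, some $\alpha g$ with $\alpha\in A$ is good on $F$. Hence $g$ lies in the closure of $AL_e$. For the last statement, the uniqueness of lifts turns $H(L,\id)\subseteq H(L',\id)$ into $L_e\subseteq L'_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $H\supseteq G$ be closed. By Theorem~\ref{thm:cover}, $H=H(L,\varphi)$ for a cover $\Sigma$ of degree at most $2$. There is a unique surjective map of covers $\psi\colon\Omega\to\Sigma$ with $\psi(w,0)=\varphi(w,0)$ for all $w$. For the $A$-invariant set $M:=\{w:\varphi(w,0)\neq\varphi(w,1)\}$ we have $\varphi\circ e=\psi\circ e_M$.

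Let $L'$ consist of the elements of $\Wr(\Omega)$ which induce, via $\psi$, an element of $L$. It is a cover group. Every $g\in L$ lifts to $L'$: the lift is forced over the fibers of $\Sigma$ of size two, and arbitrary over those of size one. If $g$ fixes $\psi\circ e_M$, we can therefore choose a lift that fixes $e_M$. Conversely, an element of $L'$ that fixes $e_M$ induces one that fixes $\psi\circ e_M$. Thus $H=H(B,V,c,M)$, where $(B,V,c)$ is the triple of $L'$.

If $A$ is transitive on $W$, then $M=W$ or $M=\emptyset$. In the second case $H\supseteq A$, and $H$ is the group given by $B=H$, $V=0$, $c=0$, and $M=W$. Uniqueness and the description of the inclusions follow from Lemma~\ref{lem:recover}, since every permutation of $D$ has exactly one lift to $\F_2^W\rtimes\Sym(D)$ that fixes $e$.
\end{proof}

\section{The Number of Reducts}\label{sect:finite}

By Theorem~\ref{thm:cover}, we have to count cover groups. We first count their kernels, and then the groups with a given kernel.

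\subsection{Kernels}
Let $U$ be an open subgroup of $A$. A \emph{$U$-set} will mean a set on which $U$ acts with finitely many orbits and open stabilizers. As $A$ is oligomorphic, products of $U$-sets are $U$-sets, and a $U$-set is a $U'$-set for every open $U'\leq U$.

Condition (2) of Theorem~\ref{thm:transfer} implies that $\F_p[X]$ has finitely many $U$-submodules for every $U$-set $X$. Indeed, distinct submodules induce distinct $A$-submodules of $\F_p[A\times_UX]$. The $A$-set $A\times_UX$ is a quotient of a finite disjoint union of orbits of tuples, and by repeating entries in different patterns we can embed this union into some $D^n$.

A \emph{bundle} is a family $(Q_x)_{x\in X}$ of finite groups such that $X$ and $\bigsqcup_xQ_x$ are $U$-sets and every $u\in U$ maps $Q_x$ isomorphically onto $Q_{ux}$. Subbundles are $U$-invariant families of subgroups; a bundle has finitely many. The \emph{weight} of the bundle is the sum of $|Q_x|-1$ over representatives $x$ of the orbits. A subgroup of $\prod_xQ_x$ is \emph{invariant} if it is closed and $U$-invariant, and \emph{subdirect} if it projects onto every $Q_x$.

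\begin{lem}\label{lem:kernels}
Assume condition {\rm(2)} of Theorem~\ref{thm:transfer}. For every open $U\leq A$ and every bundle, the following hold.
\begin{enumerate}
\item An invariant subgroup $K\leq\prod_xQ_x$ has finitely many invariant normal subgroups of each finite index.
\item The group $\prod_xQ_x$ has finitely many invariant subgroups.
\end{enumerate}
\end{lem}
\begin{proof}
Call a bundle \emph{simple} if it has exactly two normal subbundles. We claim that a simple bundle has finitely many subdirect invariant subgroups $K$, and that every invariant normal subgroup of such a $K$, including $K$ itself, has finitely many invariant normal subgroups.

The non-trivial groups $Q_x$ of a simple bundle lie over one orbit and are characteristically simple. If they are elementary abelian $p$-groups, then the dual of $\prod_xQ_x$ is a quotient of $\F_p[X']$, where $X'$ is the disjoint union of the duals of the $Q_x$. So there are only finitely many invariant subgroups altogether. Otherwise $\prod_xQ_x$ is a product of non-abelian simple groups, indexed by a $U$-set. By Scott's lemma~\cite{Scott}, a subdirect subgroup of a finite product of such groups is a direct product of full diagonals, and the same follows for closed subdirect subgroups of infinite products. Thus $K$ is determined by its projections to pairs of simple factors, and these pairs form finitely many orbits. Moreover, $K$ is itself a product of non-abelian simple groups which $U$ permutes with finitely many orbits, and its closed normal subgroups are subproducts. This proves the claim.

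(1) We use induction on the weight, and may assume that $K$ is subdirect and non-trivial. Choose a normal subbundle $(N_x)$ with simple quotient, and put $K_1:=K\cap\prod_xN_x$. Let $J$ be an invariant normal subgroup of $K$ of given finite index. There are finitely many possibilities for $J_1:=J\cap K_1$ by induction, and for $\bar J:=JK_1/K_1$ by the claim. We have
\[
JK_1/J_1=J/J_1\times K_1/J_1\cong\bar J\times K_1/J_1 .
\]
If $J'$ gives the same $J_1$ and $\bar J$, then $J'/J_1$ is the graph of a continuous equivariant homomorphism from $\bar J$ to the finite group $K_1/J_1$. By the claim there are finitely many possible kernels, and hence finitely many such homomorphisms.

(2) We use induction on the weight again. It suffices to count the subdirect invariant subgroups $K$, and by the claim we may assume that there is a proper non-trivial normal subbundle $(N_x)$. By induction, there are finitely many possibilities for $K_1:=K\cap\prod_xN_x$ and for the image $\bar K$ of $K$ in $\prod_xQ_x/N_x$. Fix both. For finite $F\subseteq X$, the groups
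\[
\Big\{\kappa\in\prod\nolimits_xN_x:\ (u\kappa)|_F\in K_1|_F\text{ for all }u\in U\Big\}
\]
are invariant, decrease as $F$ grows, and intersect in $K_1$. By induction there are finitely many of them, so we can fix $F$ such that the displayed group equals $K_1$.

Restriction to $F$ induces a homomorphism $\theta\colon\bar K\to K|_F\big/K_1|_F$. By the choice of $F$, an element $\kappa\in\prod_xQ_x$ with image $\bar\kappa\in\bar K$ lies in $K$ if and only if $(u\kappa)|_F\in\theta(u\bar\kappa)$ for all $u\in U$. Hence $\theta$ determines $K$. The kernel of $\theta$ is open and of bounded index, and it is invariant under the open subgroup of $U$ that fixes $\bigsqcup_{x\in F}Q_x$ pointwise. By (1) for this subgroup there are finitely many possible kernels. As there are also finitely many possibilities for $K|_F$, there are finitely many for $\theta$.
\end{proof}

\subsection{Extensions}
\begin{lem}\label{lem:ext}
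Assume {\rm(C1)}, and let $\Sigma$ be a cover such that $P:=\prod_w\Sym(\Sigma_w)$ has finitely many closed $A$-invariant subgroups. Then $\Sigma$ has finitely many cover groups.
\end{lem}
\begin{proof}
A cover group $L$ induces a closed group $B\supseteq A$ on $D$ and has the kernel $K:=L\cap P$. There are finitely many possibilities for each, and we fix both. For finite $F\subseteq D$, let $\Sigma(F)$ be the union of the fibers over $[F]^k$. As in the previous proof, there is an $n$ such that $\kappa\in P$ lies in $K$ as soon as it agrees with some element of $K$ on each $\Sigma(F)$ with $|F|=n$.

For $g\in B$ and $|F|=n$, let $\theta(g,F)$ be the set of bijections $\Sigma(F)\to\Sigma(gF)$ induced by the lifts of $g$ in $L$. By the choice of $n$, a lift of $g$ to $\Wr(\Sigma)$ lies in $L$ if and only if it induces a member of $\theta(g,F)$ for all such $F$. So $\theta$ determines $L$.

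Let $U_F$ be the group induced on $D$ by the pointwise stabilizer of $F\cup\Sigma(F)$ in $L$. It is closed and has finite index in $B_{(F)}$, so it is open in $B$. It contains $A_{(F')}$ for a finite set $F'$ that does not depend on $L$. By (C1), there are finitely many possibilities for $U_F$. For $\alpha\in A$ and $u\in U_F$ we have
\[
\theta(\alpha gu,F)=\alpha\,\theta(g,F),\qquad\theta(g\alpha,\alpha^{-1}F)=\theta(g,F)\,\alpha .
\]
Since $A$ is oligomorphic, there are finitely many $A$-orbits of sets $F$, and finitely many double cosets $AgU_F$ for each $F$. Once the groups $U_F$ are fixed for representatives $F$, the map $\theta$ is therefore determined by finitely many of its values, each of which ranges over a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Assume (2), and let $R$ have arity $k\geq k_0$. A cover is given up to isomorphism by the actions of the setwise stabilizers of $w$ on $\Sigma_w$, for representatives $w$ of the orbits on $W$. These stabilizers contain $A_{(w)}$ with finite index. By (C2) there are thus finitely many covers of degree at most $m$, up to isomorphism. Each receives finitely many maps of covers from $\Omega$, and each has finitely many cover groups by Lemmas~\ref{lem:kernels} and~\ref{lem:ext}. Now (1) follows from Theorem~\ref{thm:cover}.

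Assume (1), and let $p$ and $n$ be given. Take $k\geq\max(k_0,n)$, and let $D^{(k)}$ be the set of injective $k$-tuples. For some $r$, the module $\F_p[D^n]$ is a quotient of $N:=\F_p[D^{(k)}]^r$. Let $\Omega_w$ be the set of all functions from the enumerations of $w$ to $\F_p^r$. This defines a random structure $R$ of arity $k$. The colorings of $D$ form the dual space $N^*$, which acts on $\Omega$ by translations. Every submodule $V\leq N$ gives a cover group $V^\perp\rtimes A$ inside $N^*\rtimes A$, and in $N^*\rtimes A$ each element of $A$ has exactly one lift that fixes $e$. By Lemma~\ref{lem:recover}, distinct submodules give distinct reducts of $\Gamma*R$. Hence $N$, and with it $\F_p[D^n]$, has finitely many submodules.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
By Lemma~\ref{lem:recover}, the groups $H(A,V,0,W)$ are distinct for distinct submodules $V$. Conversely, if there are finitely many submodules, then $\Omega$ has finitely many cover groups by duality and Lemma~\ref{lem:ext}. There are finitely many $A$-invariant sets $M$, so Theorem~\ref{thm:affine} finishes the proof.
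\end{proof}

\section{The Random Ordered Graph}\label{sect:42}

Let $\Gamma=(\Q;<)$ and $k=2$, so that $\Gamma*R_2$ is the random ordered graph. Here $f(n)=n!$ and $A$ is transitive on $W$. By Theorem~\ref{thm:affine}, we have to count the triples $(B,V,c)$. By Cameron's theorem~\cite{Cam}, $B$ is one of five groups: $A$; the group $\Aut(\Betw)$, generated by $A$ and a reversal; the group $\Aut(\Cycl)$, generated by $A$ and a rotation; their join $\Aut(\Sep)$; and $\Sym(\Q)$.

\subsection{The submodules}
We view the elements of $\F_2[W]$ as finite graphs, and write $xy$ for the edge $\{x,y\}$. Define $\partial\colon\F_2[W]\to\F_2[\Q]\otimes\F_2^2$ by $\partial(xy):=x\otimes(1,0)+y\otimes(0,1)$ for $x<y$. Its kernel $V_0$ is spanned by the \emph{squares} $ac+ad+bc+bd$ with $a<b<c<d$. Indeed, squares lie in the kernel. Conversely, if $a$ lies below and $d$ above all vertices of $v\in V_0$, then modulo squares each edge $xy$ of $v$ with $x<y$ equals $ay+xd+ad$, and these terms cancel.

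Every non-zero submodule contains $V_0$. For if $v$ has the edge $ac$, add to $v$ the copy in which $a$ is moved slightly to the right, and then treat $c$ in the same way. The result is a square, and $A$ is transitive on squares.

The image of $\partial$ consists of the elements whose coefficients in $\F_2^2$ sum to a multiple of $(1,1)$. Consider a submodule of this image, and let $E\leq\F_2^2$ be spanned by all coefficients that occur in it. Moving single points shows that it contains every element of $\F_2[\Q]\otimes E$ with sum zero. So it is determined by $E$ and by its space of sums, which can be any subspace of $E\cap\F_2(1,1)$. This gives seven possibilities, and hence eight submodules of $\F_2[W]$.

The four with $(1,1)\in E$ are $\F_2[W]$, the space $V_{\rm ev}$ of graphs with an even number of edges, the space $V_{\rm cyc}$ of graphs with even degrees, and $V_{\rm ev}\cap V_{\rm cyc}$. They are invariant under $\Sym(\Q)$, as is $0$. The remaining three are $V_0$, which is invariant under reversals, and two modules $V_1,V_2$ that reversals exchange. None of these three is invariant under rotations: moving $a$ to the top turns a square into a graph with image $(c+d)\otimes(1,1)$.

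\subsection{The cocycles}
Let $\iota(g)\in\F_2^W$ be the indicator function of the pairs whose order is reversed by $g^{-1}$. For $g\in\Aut(\Sep)$, let $o(g)$ be the constant function $\mathbf 1$ if $g$ reverses the cyclic order, and $0$ otherwise. Both are continuous cocycles that vanish on $A$.

\begin{lem}
The space $Z(B,V)$ is spanned by $\iota$ and, if $B\subseteq\Aut(\Sep)$, by $o$.
\end{lem}
\begin{proof}
Let $V\neq0$ and $c\in Z(B,V)$. The zeros of $c$ form a closed subgroup, and $c(\alpha g\alpha')=\alpha c(g)$ for $\alpha,\alpha'\in A$. In particular, $c(g)$ is fixed by $A\cap gAg^{-1}$. For a reversal or a rotation $g$, this group is isomorphic to $A$ or $A\times A$, and so is extremely amenable~\cite{Pestov}. It therefore fixes a point of the compact set of functions in $\F_2^W$ that restrict to $c(g)$. For a reversal we conclude that $c(g)$ is $0$ or $\mathbf 1|_V$. This settles $B=\Aut(\Betw)$, and reduces $B=\Aut(\Sep)$ to $B=\Aut(\Cycl)$. In the remaining two cases $V$ is invariant under $\Sym(\Q)$ and contains all $4$-cycles.

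Let $B=\Aut(\Cycl)$. For irrational $\pi$, let $\rho_\pi$ be a rotation whose inverse exchanges the order of $(-\infty,\pi)$ and $(\pi,\infty)$, and let $\chi_I$ be the indicator function of the pairs inside an interval $I$. The stabilizer of $\pi$ has three orbits on $W$, so
\[
c(\rho_\pi)=\beta\mathbf 1+\mu\,\iota(\rho_\pi)+\nu\chi_{(-\infty,\pi)}\quad\text{on }V .
\]
All the $\rho_\pi$ lie in one double coset of $A$, so the same coefficients serve for all $\pi$. We subtract $\mu\iota$. The $\rho_\pi$ can be chosen to tend to the identity as $\pi\to-\infty$, so by continuity $\beta\mathbf 1$ vanishes on $V$. For $\pi<\pi'$, the element $\rho_\pi^{-1}\rho_{\pi'}$ is again a rotation, and the cocycle identity gives
\[
\nu\big(\chi_{(-\infty,\pi')}+\chi_{(-\infty,\pi)}+\chi_{(\pi,\pi')}\big)=0\quad\text{on }V .
\]
Evaluating on a $4$-cycle with exactly one edge between $(-\infty,\pi)$ and $(\pi,\pi')$, we get $\nu=0$, and so $c=0$.

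Let $B=\Sym(\Q)$, and let $v\in V$ have vertex set $F$. The map $g\mapsto c(g)(v)$ is a continuous homomorphism from $\Sym(\Q)_{(F)}$ to $\F_2$, and hence trivial. So for arbitrary $g$, the value $c(g)(v)$ depends only on the order that $g^{-1}$ induces on $F$. Let $t$ be the transposition of $x<y$, and consider those $v\in V$ that have no vertex strictly between $x$ and $y$. If $v$ avoids $x$ or $y$, then $c(t)(v)=0$. If $v$ merely lacks the edge $xy$, let $v'$ be obtained by replacing $x$ with a new vertex outside $[x,y]$. Then $v'$ avoids $x$ and $v+v'$ avoids $y$, so again $c(t)(v)=0$. Thus $c(t)$ agrees with $\mu\iota(t)$ on these $v$, for some $\mu$ which by $A$-invariance does not depend on $x$ and $y$. Every order on $F$ is reached by transpositions of neighbors, so the cocycle identity gives $c=\mu\iota$.
\end{proof}

\subsection{The count}
The function $\mathbf 1$ vanishes on $V$ exactly when $V\subseteq V_{\rm ev}$, and the functions $\iota(\rho_\pi)$ vanish on a $\Sym(\Q)$-invariant $V$ exactly when $V\subseteq V_{\rm cyc}$. On $\Sym(\Q)$, the cocycle $\iota$ is non-zero whenever $V\neq0$. This yields the following values of $|Z(B,V)|$, where a dash means that $V$ is not $B$-invariant.
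\[
\begin{array}{l|ccccc}
 & A & \Aut(\Betw) & \Aut(\Cycl) & \Aut(\Sep) & \Sym(\Q)\\\hline
\F_2[W] & 1&2&2&4&2\\
V_{\rm ev} & 1&1&2&2&2\\
V_{\rm cyc} & 1&2&1&2&2\\
V_{\rm ev}\cap V_{\rm cyc} & 1&1&1&1&2\\
V_1 & 1&-&-&-&-\\
V_2 & 1&-&-&-&-\\
V_0 & 1&1&-&-&-\\
0 & 1&1&1&1&1\\\hline
\text{total} & 8&8&7&10&9
\end{array}
\]

\begin{cor}
Exactly $42$ closed groups contain the automorphism group of the random ordered graph, counting this group itself and the full symmetric group.
\end{cor}

The list in~\cite{BPP} has $44$ entries. In the notation of its arXiv version, the two additional ones are $bdfgh$ and $abdefgh$, and one can see directly that they equal $bfj=\Aut(\Cycl)$ and $abefj=\Aut(\Sep)$. Both contain a rotation that preserves the graph, and an order preserving permutation that complements the graph on an initial segment. Given a finite set, we can rotate any interval of it to the bottom, complement the graph on that interval, and rotate back. By induction on the distance between its endpoints, every single edge can be changed by a composition of such operations. So both groups contain $\Aut(\Q;<)$.

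\end{document}
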